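# Hardness of atomic boson sampling in a static lattice

Claude

*Autonomous unpublished manuscript*

Boson sampling is believed to be classically hard when the interferometer can be chosen freely [1]. The atomic boson sampler of Young et al. [2] interferes up to 180 atoms, but its interferometer is a quantum walk under one fixed lattice Hamiltonian. Its authors note that a classical algorithm might exploit this structure. Here, we prove that the restriction does not make exact sampling easy. For any finite-range hopping with the symmetry of the square lattice, any fixed evolution time and any fixed loss rate, the parity images cannot be sampled efficiently to multiplicative error unless the polynomial hierarchy collapses. For nearest-neighbor hopping this holds even for a widely spaced square array of atoms, so that nothing is programmed at all. We also show that one static on-site potential implements any interferometer in a single quench. Without loss, such a lattice is therefore as hard to sample in total variation distance as a universal boson sampler.

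The evidence in Ref. [2] that the sampling task is difficult rests on few-atom tests and on features that the lattice unitary shares with a Haar-random one. Existing hardness theorems do not apply to that unitary. The question goes back to Muraleedharan, Miyake and Deutsch [3], who conjectured hardness for a uniform chain at long times and turned to time-dependent control to obtain provably hard instances. We settle the corresponding question in two dimensions, where constant time suffices.

We consider identical, non-interacting bosons on $\mathbb Z^2$ with single-particle Hamiltonian ($\hbar=1$)

$$H=-\sum_{z,\delta}J_\delta\,|z+\delta\rangle\langle z|+\sum_zV_z\,|z\rangle\langle z|.$$

We call the lattice *uniform* if $V=0$ and the rational amplitudes $J_\delta$, $\delta\ne0$, have finite nonempty support and satisfy $J_{\delta^\perp}=J_\delta$, where $(x,y)^\perp=(-y,x)$. This allows the diagonal and next-nearest-neighbor tunneling present in Ref. [2]. The propagator is then $U(z)=\langle z|e^{-iHt}|0\rangle$.

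One atom is placed on each site of a set $S$ and survives independently with probability $\eta$. The image records the set $T$ of sites with odd occupation. If $|T|=|S|=N$, no atom was lost and no site is multiply occupied, so

$$P(T|S)=\eta^N|\operatorname{Per}U_{T,S}|^2,\qquad U_{T,S}=\big(U(z-z')\big)_{z\in T,\,z'\in S}.\tag{1}$$

A *near-exact sampler* is a classical randomized algorithm that takes $S$ and an integer $k$, and whose output distribution $Q$ satisfies

$$P(T|S)/c-2^{-k}\le Q(T)\le c\,P(T|S)+2^{-k}\tag{2}$$

for all $T$ and some constant $c\ge1$. It must run in time polynomial in $k$ and in the side of a centered box containing $S$. The additive term lets it use finitely many random bits. For distinguishable atoms such a sampler exists with $c=1$.

**Result 1.** *Fix any uniform lattice, any rational $t>0$ and any rational $\eta\in(0,1]$. If a near-exact sampler exists, then $\mathsf{P^{\#P}}\subseteq\mathsf{BPP^{NP}}$ and the polynomial hierarchy collapses to its third level.*

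**Result 2.** *For nearest-neighbor hopping and any fixed rational $\gamma>0$, the same conclusion holds if the sampler only handles the $\sqrt n\times\sqrt n$ square arrays with spacing $2\lceil n^\gamma\rceil$.*

The proofs arrange inputs and outputs on a coarse grid, so that the permanent counts the perfect matchings of a planar graph up to an exponentially small error. Planar matchings are easy to count. However, shifting a few positions slightly produces non-positive weights, and placing two outputs side by side produces a vertex that lets wires cross. Together these encode the permanent of any integer matrix (see Methods).

To obtain hardness in total variation distance (TVD), we allow a potential of the kind that optical tweezers supply, but keep it constant in time.

**Result 3.** *Let the hopping be nearest-neighbor with strength $J$. Given an $m\times m$ unitary $u$ and $0<\epsilon<1$, one can efficiently find a static potential on $O(m^2)$ sites and a time $t=O(m^8/J\epsilon^2)$ such that*

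$$\|e^{-iHt}E_{\rm in}-e^{i\alpha}E_{\rm out}\,u\|\le\epsilon .$$

*Here $E_{\rm in}$ and $E_{\rm out}$ embed $\mathbb C^m$ into two sets of $m$ sites, $\alpha$ is a phase, and $|V_z|/J\le{\rm poly}(m/\epsilon)$. Consequently, approximate boson sampling for arbitrary interferometers reduces to approximate sampling of lossless parity images in a static lattice.*

The key is a triangular region whose zero-energy Green's function is exactly linear in the potential and can equal any real symmetric matrix. Permanent anticoncentration is now a theorem [4]. By Ref. [1], an efficient TVD sampler for static lattices would therefore collapse the polynomial hierarchy, assuming only the permanent-of-Gaussians conjecture.

It is useful to compare these statements with the closest earlier work (Table 1). To our knowledge, all previous hardness proofs for free bosons use engineered couplings or time-dependent control. Static constructions are known with all-to-all couplings [5], or with interactions on a designed graph [6]. Ref. [7] also announces hard static local Hamiltonians, without giving a construction. Result 3 needs only uniform hopping, and Results 1 and 2 need no engineering of the Hamiltonian.

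| Work | Evolution | Statement |
|---|---|---|
| [2] | Fixed lattice | Indirect experimental evidence |
| [3] | Uniform chain | Hardness conjectured at long times |
| [8] | Programmable constant-depth circuit | Exact sampling is hard |
| [7, 9] | Time-dependent lattice | Conditional TVD hardness |
| [10] | Programmed superlattice gates | Any unitary |
| [11] | Haar-random, parity readout | Average-case hardness of probabilities |
| Results 1, 2 | Uniform lattice, constant time | Near-exact sampling is hard |
| Result 3 | Uniform hopping, static potential | Any unitary, conditional TVD hardness |

*Table 1. Comparison of hardness and universality statements.*

The results have limits. They are asymptotic and do not certify the 180-atom data. The model omits partial distinguishability, imaging errors, interactions, lattice anisotropy and the harmonic trap. Results 1 and 2 rely on very rare images and do not give TVD hardness. Indeed, well-separated atoms at short times are easy to sample in TVD [7]. Result 3 has impractically large overheads and assumes no loss. A constant loss rate is known to make Haar-random boson sampling easy in TVD [12].

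In this work, we have shown that translation invariance, time independence and parity readout together do not permit efficient exact simulation of an atomic boson sampler, unless the polynomial hierarchy collapses. The one-dimensional conjecture of Ref. [3], and TVD hardness for the uniform lattice, remain open.

## References

1. S. Aaronson and A. Arkhipov, Theory Comput. **9**, 143 (2013).
2. A. W. Young et al., arXiv:2307.06936.
3. G. Muraleedharan, A. Miyake and I. H. Deutsch, arXiv:1805.01858.
4. F. Koehler and P. K. Leung, arXiv:2607.20329.
5. B. Peropadre, A. Aspuru-Guzik and J. J. García-Ripoll, arXiv:1509.02703.
6. A. M. Childs, D. Gosset and Z. Webb, arXiv:1205.3782.
7. A. Deshpande et al., arXiv:1703.05332.
8. D. J. Brod, Phys. Rev. A **91**, 042316 (2015).
9. N. Maskara et al., arXiv:1906.04178.
10. A. Roth et al., arXiv:2603.04210.
11. B. Go, H. Jeong and C. Oh, arXiv:2608.24008.
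12. B. Go and H. Jeong, arXiv:2610.27065; Y. Lim, arXiv:2611.01434.
13. R. Tamassia, SIAM J. Comput. **16**, 421 (1987).
14. L. G. Valiant, SIAM J. Comput. **31**, 1229 (2002).
15. D. A. Ivanov, Phys. Rev. A **96**, 012322 (2017); M. Hebenstreit et al., Phys. Rev. Lett. **123**, 080503 (2019).
16. B. Lindström, Bull. London Math. Soc. **5**, 85 (1973); I. Gessel and G. Viennot, Adv. Math. **58**, 300 (1985).
17. L. Stockmeyer, SIAM J. Comput. **14**, 849 (1985).
18. S. Toda, SIAM J. Comput. **20**, 865 (1991).
19. H. Isozaki and H. Morioka, arXiv:1208.4483.
20. N. Schuch and F. Verstraete, Nat. Phys. **5**, 732 (2009).
21. A. Arkhipov, Phys. Rev. A **92**, 062326 (2015).

## Methods

### Choosing a step in the lattice

In the proofs of Results 1 and 2, implied constants depend only on the fixed parameters. Let $r$ be the largest $|\delta|$ with $J_\delta\neq0$, and let $\bar J=\sum_\delta|J_\delta|$. We have $U(z^\perp)=U(z)$, hence $U(-z)=U(z)$, and

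$$\sum_zU(z)e^{\xi\cdot z}=\exp\Big(it\sum_\delta J_\delta e^{\xi\cdot\delta}\Big),\qquad\xi\in\mathbb C^2.\tag{3}$$

Truncating the Taylor series of $e^{-iHt}$ gives $U(z)$ to $k$ bits in time ${\rm poly}(|z|,k)$.

For $\lambda\ge0$, define $L=e^{\lambda r}$ and $F(\lambda)=\ln\max_z|U(z)|e^{\lambda|z|}$. Each factor of $H$ moves an atom by at most $r$, so the Taylor series gives $F(\lambda)\le t\bar JL$.

For a lower bound, choose a hopping vector $\delta_*$ of length $r$. Set $\xi=\kappa+iq$ with $\kappa=(\lambda-1)\delta_*/r$ and $q$ real. The log-modulus of the right side of Eq. (3) is

$$-t\sum_\delta J_\delta\sinh(\kappa\cdot\delta)\sin(q\cdot\delta).$$

This function of $q$ is odd and has a Fourier coefficient of modulus $t|J_{\delta_*}|\sinh((\lambda-1)r)$, so its maximum is at least that large. The left side of Eq. (3) has modulus at most $e^{F(\lambda)}\sum_ze^{-|z|}$. Hence $F(\lambda)\ge c_1L$ for large $\lambda$ and some constant $c_1>0$.

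Take a large integer $\lambda$, and a site $v$ that maximizes $|U(z)|e^{\lambda|z|}$ to within a factor $1+L^{-2}$. Write $R=|v|$. For every $\lambda'\ge0$,

$$F(\lambda')\ge F(\lambda)-1+(\lambda'-\lambda)R.$$

Taking $\lambda'=\lambda+1$ gives $R=O(L)$. Taking $\lambda'=\lambda-s$, with $s$ a constant such that $t\bar Je^{-sr}\le c_1/3$, gives $R=\Omega(L)$. Thus $v$ can be found in time ${\rm poly}(L)$, and

$$R=\Theta(L),\qquad|U(v)|\ge e^{-\lambda R},\qquad\Big|\frac{U(z)}{U(v)}\Big|\le(1+L^{-2})\,e^{\lambda(R-|z|)}.\tag{4}$$

We need two properties of the ratios $\rho(z)=U(v+z)/U(v)$.

First, one of them is far from real. Differentiating Eq. (3) gives $zU(z)=it\sum_\delta J_\delta\,\delta\,U(z-\delta)$. Setting $z=v$, dividing by $U(v)$ and taking real parts gives

$$v=-t\sum_\delta J_\delta\,\delta\operatorname{Im}\rho(-\delta).$$

We can therefore find a hopping vector $d$ with $|\operatorname{Im}\rho(d)|=\Omega(L)$, while $|\rho(d)|\le2L$ by Eq. (4). Define

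$$\rho=\rho(d),\qquad w=\rho^2,\qquad(y_1,y_2,y_3)=\big(\rho(d^\perp),\,\rho(-d),\,\rho(-d^\perp)\big)/\rho .$$

Then $|\rho|\ge1$, $|y_j|=O(1)$, and $\arg w$ is bounded away from $0$ modulo $2\pi$. Some power $x=w^j$ with $j=O(1)$ thus has $\operatorname{Re}x\le-|x|/2$. The identity

$$-1=\frac{-2\operatorname{Re}x}{|x|^2}\,x+\frac1{|x|^2}\,x^2\tag{5}$$

writes $-1$ as a polynomial in $w$ with positive coefficients.

Second, the product $\Pi=\rho(d)\rho(d^\perp)\rho(-d)\rho(-d^\perp)=w^2y_1y_2y_3$ lies inside the unit disk. If a vector $z$ has component $z_\bot$ normal to $v$, the triangle inequality gives $|v+z|+|v-z|\ge2\sqrt{R^2+z_\bot^2}$. One of $d$ and $d^\perp$ has $z_\bot^2\ge1/2$. The four lengths $|v\pm d|$, $|v\pm d^\perp|$ therefore sum to at least $4R+1/(3R)$. For large $\lambda$, Eq. (4) gives

$$|\Pi|\le\exp\big(4L^{-2}-\lambda/(3R)\big)\le1-1/R.\tag{6}$$

### From atom patterns to planar graphs

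For a weighted bipartite graph $G$, let $Z(G)$ be the total weight of its perfect matchings, that is, the permanent of its biadjacency matrix. We call the two vertex classes inputs and outputs.

A *wire* is a path from an input to an output whose interior vertices have degree two. A perfect matching uses either all its odd-numbered edges or all its even-numbered edges. Let the corresponding products of weights be $x_{\rm odd}$ and $x_{\rm even}$. The wire acts as one edge of weight $x_{\rm odd}/x_{\rm even}$ and multiplies $Z$ by $x_{\rm even}$.

Identify the grid point $(a,b)$ with the lattice site $av+bv^\perp$. Inputs go on points with $a+b$ odd and outputs on points with $a+b$ even. A *marked* point is displaced from its site by $d$. We divide all amplitudes by $U(v)$.

By rotation symmetry, two adjacent grid points have amplitude $1$ if both or neither are marked. A marked point has amplitudes $\rho$, $\rho y_1$, $\rho y_2$, $\rho y_3$ to an unmarked neighbor on its left, top, right and bottom, respectively. We use three tiles, written in local coordinates.

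**Tile A.** A wire enters a marked input from the left and leaves in one of the other three directions. It acts as an edge of weight $y_j$ and multiplies $Z$ by $\rho$.

**Tile B.** A wire runs from the input $(-1,0)$ through the marked points $(0,0),\dots,(0,3)$ to $(-1,3)$. Both edges of weight $\rho$ are odd-numbered, so it acts as an edge of weight $w$.

**The junction.** The points $(0,b)$ with $|b|\le2$ are marked, and $(0,0)$ is an output. A second, unmarked output is also placed at $(0,0)$. Four legs, numbered 1 to 4 in cyclic order, lead to the unmarked inputs $(1,0)$, $(-1,2)$, $(-1,0)$, $(-1,-2)$.

Every perfect matching uses exactly two legs of a junction. The two central outputs couple to the four branches with amplitudes $(1,\rho y_3,1,\rho y_1)$ and $(\rho y_2,1,\rho,1)$, and legs 2 and 4 each carry a further factor $\rho$. The total weight of using legs $i$ and $j$ is therefore $\rho f_{ij}$, where

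$$\begin{aligned}f_{12}&=1+wy_2y_3,&f_{34}&=1+wy_1,&f_{13}&=1+y_2,\\f_{14}&=1+wy_1y_2,&f_{23}&=1+wy_3,&f_{24}&=w(y_1+y_3).\end{aligned}$$

Expanding and using Eq. (6),

$$\varphi:=f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23}=2(1+\Pi),\qquad|\varphi|\ge2/R.\tag{7}$$

A *tile graph* is a connected plane bipartite graph of maximum degree four with edge weights in $\{1,w,y_1,y_2,y_3\}$. It may also contain junction nodes, whose four legs lead to inputs and which contribute $f_{ij}$ to $Z$.

Any tile graph $G$ can be laid out on the grid. Place a node on each edge of weight $w$ or $y_j$. A plane graph of maximum degree four has an orthogonal grid drawing of polynomial area that preserves its embedding, and this drawing can be computed in polynomial time [13]. Magnify it by a large constant. Replace each node by its tile, or by a single grid point, at a position of the required parity. Then reconnect the wires near each node so that no two grid points are adjacent unless they are meant to be joined. This is possible because the cyclic order of the wires is unchanged. There are finitely many local cases, so a constant magnification suffices. Every wire has the correct parity because the grid is bipartite.

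This gives sets $S$ and $T$ of $N$ distinct sites each, with $N$ polynomial in the size of $G$. An input and an output that are not adjacent on the grid are at distance at least $\sqrt5R-r\ge2R$. By Eq. (4), their normalized amplitude is at most $2e^{-\lambda R}$. All other normalized amplitudes are at most $2L$. Hence

$$\left|\frac{\operatorname{Per}U_{T,S}}{U(v)^N}-\rho^{\,h}Z(G)\right|\le N!\,(2L)^Ne^{-\lambda R},\tag{8}$$

where $h$ counts the A tiles and junctions.

### Crossing two wires

The equation $\varphi=0$ is a matchgate identity, obeyed by planar gadgets [14]. It is known that a four-mode fermionic state violating it is a resource for hardness [15]. We use this idea to turn a junction into a crossing.

We first realize any $4\times4$ matrix $g$ as a planar network. Place four sources above four sinks, and join source $j$ to sink $i$ by a downward edge of weight $g_{ij}$, with all crossings simple. Replace each crossing by five vertices: an upper left and right, a center, and a lower left and right. Both upper vertices feed the center, and the center feeds both lower vertices, with weight $1$. Each upper vertex also feeds the lower vertex on its own side with weight $-1$.

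Same-side paths cancel, so the resulting planar acyclic network still has path matrix $g$. By the Lindström–Gessel–Viennot lemma [16], the total weight of vertex-disjoint path pairs from two given sources to two given sinks is the corresponding $2\times2$ minor of $g$.

Now split each network vertex into an input, which receives the incoming edges, and an output, which emits the outgoing edges. Join the two by a unit edge. This preserves planarity. Attach the junction's legs to the sources, and give the sinks new legs. Matchings then correspond to vertex-disjoint path pairs. The weights of the new gadget are therefore the coefficients of the two-form

$$\omega=\sum_{i<j}f_{ij}\,e_i\wedge e_j$$

after the substitution $e_j\mapsto\sum_ig_{ij}e_i$.

We take $g$ to be the composition of four substitutions.

1. Permute the indices so that $|f_{12}|$ is at least half the largest $|f_{ij}|$. This changes $\varphi$ by at most a sign, and we keep the same notation. By Eq. (7), $|f_{12}|^2\ge|\varphi|/12$.
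2. Send $e_1\mapsto f_{12}e_1+f_{23}e_3+f_{24}e_4$ and $e_2\mapsto f_{12}e_2-f_{13}e_3-f_{14}e_4$, and multiply $e_3$ and $e_4$ by $f_{12}$. The form becomes $f_{12}^3\,e_1\wedge e_2+f_{12}\varphi\,e_3\wedge e_4$.
3. Multiply $e_1$ by $\varphi$ and $e_3$ by $f_{12}^2$.
4. Send $e_2\mapsto e_2+e_4$ and $e_4\mapsto e_4-e_2$.

The result is

$$\zeta\,(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_4+e_1\wedge e_4),\qquad\zeta=f_{12}^3\varphi,\qquad|\zeta|\ge R^{-O(1)}.\tag{9}$$

Up to the factor $\zeta$, these are the weights of one output joined to legs 1 and 3 and an independent output joined to legs 2 and 4. The gadget is thus a crossing. It has constant size, and its edge weights are integer polynomials of constant size in $w$ and the $y_j$.

### Encoding a permanent

Let $A$ be a $\nu\times\nu$ matrix of $\ell$-bit integers, and set $\epsilon_0=1/(10c)$. Draw the complete bipartite graph with weights $A_{ij}$, using $X\le\nu^4$ simple crossings. Subdivide its edges into wires so that each crossing occurs at two coincident outputs with unit edges. Replace each such pair by the gadget of Eq. (9). This gives a plane graph $G_1$ of size $O(\nu^4)$ with $Z(G_1)=\zeta^X\operatorname{Per}A$.

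Each edge weight of $G_1$ is given by a formula of size $O(\ell)$ built from sums and products of $1,-1,w,y_j$, in which $-1$ occurs $O(1)$ times. Replace $-1$ by the right side of Eq. (5), with its two positive coefficients rounded up to $B$ binary places.

All weights are at most $2^\ell R^{O(1)}$, and there are $2^{O(\nu^4)}$ matchings. The replacement therefore changes $Z$ by at most $(2^\ell R)^{O(\nu^4)}2^{-B}$. For a suitable $B=O(\nu^4(\ell+\log R))$, this is below $\epsilon_0|\zeta|^X/2$.

Every weight is now a formula of size $O(\ell+B)$ in $1,\tfrac12,w,y_j$. We expand each formula in place, preserving planarity:

- A sum becomes two parallel edges.
- A product $xx'$ becomes a wire with weights $x,1,x'$.
- The weight $\tfrac12$ becomes a wire with weights $1,1+1,1$, which also multiplies $Z$ by $2$.

Finally, subdivide parallel edges, and reduce degrees by repeatedly splitting a vertex into two copies joined through a new vertex of degree two. Neither step changes $Z$. We obtain a tile graph $G$ of size ${\rm poly}(\nu,\ell,\log R)$ with

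$$Z(G)=2^{h'}\zeta^X(\operatorname{Per}A+e'),\qquad|e'|\le\epsilon_0/2,$$

where $h'$ counts the weights $\tfrac12$.

The prefactor $N!(2L)^N$ in Eq. (8) has logarithm ${\rm poly}(\nu,\ell,\log R)$. Choose $\lambda$ so that $R$ is a sufficiently large polynomial in $\nu$ and $\ell$. The right side of Eq. (8) is then below $\epsilon_0|\zeta|^X/2$, and Eq. (1) becomes

$$P(T|S)=\theta\,|\operatorname{Per}A+e|^2,\qquad|e|\le\epsilon_0,\qquad\theta=\eta^N\big|U(v)^N\rho^{\,h}2^{h'}\zeta^X\big|^2.\tag{10}$$

By Eqs. (4) and (9), $\theta\ge2^{-{\rm poly}(\nu,\ell)}$. The sets $S$ and $T$, and $\theta$ to within 1%, can be computed in polynomial time.

### From probabilities to sampling

Run a near-exact sampler on $S$ with $2^{-k}\le\theta/(100c)$, which needs only polynomial $k$. If $\operatorname{Per}A=0$, Eqs. (2) and (10) give $Q(T)/\theta\le0.02/c$. Otherwise $|\operatorname{Per}A|\ge1$, and

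$$\frac{0.8}{c}\,(\operatorname{Per}A)^2\le\frac{Q(T)}\theta\le1.3\,c\,(\operatorname{Per}A)^2.$$

Stockmeyer's theorem [17] estimates any output probability of a polynomial-time sampler to within 1% in $\mathsf{BPP^{NP}}$. We can thus approximate $(\operatorname{Per}A)^2$ to within a constant factor in $\mathsf{BPP^{NP}}$. That task is $\#\mathsf P$-hard [1]. Since $\mathsf{PH}\subseteq\mathsf{P^{\#P}}$ [18], Result 1 follows.

### Square arrays

For Result 2, only outputs may be displaced. For nearest-neighbor hopping $J>0$, Eq. (3) gives

$$U(x,y)=i^{|x|+|y|}\mathcal J_{|x|}\mathcal J_{|y|},$$

where $\mathcal J_j$ is the Bessel function of order $j$ at argument $2Jt$. For large $j$, $\mathcal J_j=(1+O(1/j))(Jt)^j/j!$. A negative $J$ gives the same probabilities.

Now set $R=\lceil n^\gamma\rceil$ and $v=(R,R)$. The input grid points form a square array of spacing $2R$. An output displaced by $(1,0)$ has normalized amplitude $\rho_-=-i\mathcal J_{R-1}/\mathcal J_R$ to its two neighbors of larger $x$, and $\rho_+=i\mathcal J_{R+1}/\mathcal J_R$ to the other two. Displacing it by $(-1,0)$ exchanges these values. Here $|\rho_-|=\Theta(R)$.

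A wire passing straight through an output displaced in the appropriate direction multiplies $Z$ by $\rho_-$ and has weight

$$w=\rho_+/\rho_-=-\mathcal J_{R+1}/\mathcal J_{R-1}=-\Theta(R^{-2}).$$

The identity $-1=w/|w|$ replaces Eq. (5).

As the junction, use two outputs displaced by $\pm(1,0)$ from the same grid point. Their amplitudes to the four neighbors are $\rho_-(1,w,w,1)$ and $\rho_-(w,1,1,w)$. After removing the factor $\rho_-^2$,

$$f_{12}=f_{34}=f_{13}=f_{24}=1+w^2,\qquad f_{14}=f_{23}=2w,\qquad\varphi=4w^2\ge R^{-O(1)}.$$

The crossing and the encoding above now apply with these tiles. They give a pattern of $N={\rm poly}(\nu,\ell,\log n)$ *active* atoms and outputs, which fits in the array when $n$ is a large enough polynomial in $\nu$ and $\ell$.

Fix $z_0$ with $U(z_0)\ne0$, and give each of the other $n-N$ *idle* atoms an output at displacement $z_0$. Divide the rows of the idle outputs by $U(z_0)$, and those of the active outputs by $U(v)$.

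An idle row has entry $1$ at its own atom. An active row has at most four entries, each $O(R)$, at its grid neighbors. By the decay of $\mathcal J_j$, the remaining entries of any row have total modulus at most $2^{-R}$ for large $R$. Deleting them changes the permanent by at most

$$n\,2^{-R}\,O(R)^N(1+2^{-R})^n,$$

which is below $\epsilon_0|\zeta|^X/2$ for large enough polynomial $n$.

After the deletion, each idle output must be matched to its own atom, and only the active pattern remains. Equation (10) therefore holds, with the new tile factors and a further factor $(\eta|U(z_0)|^2)^{n-N}\ge2^{-O(n)}$ in $\theta$. The sampling argument is unchanged, which proves Result 2.

### Programming the unitary with a static potential

Set $J=1$. Multiplying wavefunctions by $(-1)^{x+y}$ gives $H=\mathcal A+V$, where $\mathcal A$ is the adjacency operator of $\mathbb Z^2$. Let $M=2m$ and

$$\Omega=e^{i\alpha}\begin{pmatrix}0&u^{T}\\u&0\end{pmatrix}.$$

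Choose $\alpha$ so that the spectrum of this symmetric unitary stays at angle at least $\pi/(2M)$ from $-1$. Then $K=i\log\Omega$ is efficiently computable, Hermitian and symmetric, and hence real. It satisfies $\|K\|\le\pi$ and $e^{-iK}=\Omega$. It suffices to implement $e^{-iK}$ on $M$ sites.

For $1\le i\le j\le M$, define the sites $a_{ij}=(i+j,\,j-i)$ and $b_{ij}=(i+j,\,j-i+1)$. They fill a triangle. Within it, the neighbors of $a_{ij}$ are $b_{ij}$, $b_{i,j-1}$, $b_{i+1,j}$ and $b_{i+1,j-1}$, whenever these exist.

Let $\Gamma$ be the adjacency map from $b$ sites to $a$ sites. It can be inverted row by row, as in discrete inverse problems [19]. Inclusion–exclusion over intervals gives

$$(\Gamma^{-1})_{ij,\,i'j'}=(-1)^{(j-i)-(j'-i')}\,\mathbb 1\big[\,i\le i'\le j'\le j\,\big],$$

so $\|\Gamma^{-1}\|\le M^2$. On $b_{ij}$ place the potential

$$D_{ij}=K_{ij}-K_{i-1,j}-K_{i,j+1}+K_{i-1,j+1},$$

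where entries of $K$ with an index out of range are zero. Regard $D$ as a diagonal operator, with $\|D\|\le4\pi$. For $p\le q$, the sum below telescopes:

$$\big((\Gamma^{-1})^TD\,\Gamma^{-1}\big)_{pp,\,qq}=\sum_{i\le p,\ j\ge q}D_{ij}=K_{pq}.\tag{11}$$

Up to sign, this is the zero-energy Green's function of the triangle between its bottom sites $a_{pp}$.

We couple to the triangle through strongly detuned sites, as in perturbative gadgets [20]. Below each $a_{pp}=(2p,0)$, place a barrier at $(2p,-1)$ and a port at $(2p,-2)$. For a large integer $W$, the remaining potentials are:

- $W$ on the barriers;
- $1/W$ on the ports and on the sites $a_{pp}$;
- $0$ on the other $a$ sites;
- $W^3$ on all sites outside this device.

Subtracting $W^3$ everywhere changes only a global phase and leaves an attractive potential on $O(M^2)$ sites.

Let $E$ embed $\mathbb C^M$ into the ports, and let $\iota$ embed it into the sites $a_{pp}$. For $\xi\in\mathbb C^M$, let $Y\xi$ be the wavefunction equal to $\xi$ on the ports, zero outside the device, and

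$$\psi^b=\Gamma^{-1}\iota\xi/W,\qquad\psi^a=-(\Gamma^{-1})^TD\,\psi^b,\qquad\psi^{\rm bar}_p=-(\xi_p+\psi^a_{pp})/W$$

on the $b$ sites, $a$ sites and barriers. Then $\|Y-E\|=O(M^4/W)$.

Direct substitution shows that $HY\xi$ vanishes on the triangle and on the barriers. On port $p$ it equals $-\psi^a_{pp}/W$, which is $(K\xi)_p/W^2$ by Eq. (11). Thus

$$HY=EK/W^2+\Lambda,$$

where $\Lambda$ is supported outside the device and $\|\Lambda\|\le4\|Y\|$.

Define $Y'=Y-\Lambda/W^3$. For $W\ge M^4$ we have $\|Y'-E\|=O(M^4/W)$, and

$$HY'-Y'K/W^2=(E-Y')K/W^2-\mathcal A\Lambda/W^3$$

has norm $O(M^4/W^3)$. Duhamel's formula at $t=W^2$ then gives $\|e^{-iHt}Y'-Y'e^{-iK}\|=O(M^4/W)$. Hence

$$\|e^{-iHt}E-E\,\Omega\|=O(M^4/W).$$

Take $W=O(M^4/\epsilon)$, and use the first $m$ ports as inputs and the last $m$ as outputs. Rounding the potential to precision $O(\epsilon/t)$ adds an error $O(\epsilon)$. This proves the first part of Result 3.

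### From single-particle error to sampling error

Two isometries that differ by $\epsilon$ in norm have $n$th tensor powers that differ by at most $n\epsilon$. Their $n$-atom output distributions are therefore within TVD $n\epsilon$, as in Ref. [21].

To remove parity projection, replace $u$ by $u\otimes\mathcal F$, where $\mathcal F$ is the $s\times s$ Fourier matrix, and inject each atom into the first copy of its input mode. The atoms in each original output mode are then distributed independently and uniformly among $s$ sites. Two atoms share a site with probability at most $n^2/(2s)$. Otherwise, summing the parity image over each group of $s$ sites returns the occupation numbers for $u$.

The total error $n\epsilon+n^2/(2s)$ can be made smaller than any inverse polynomial, with lattice size, potential depth and evolution time all polynomial. This proves the reduction in Result 3.
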